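\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,fullpage,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\uni}{\mathrm{uni}}

\title{Instance-optimal confidence sets for ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given i.i.d.\ evaluations of $d$ models, we want confidence statements about the ranking of their mean losses. We determine, up to universal constants and for every mean vector, how many observations such statements require. The dimension, the ties and the dependence between coordinates are arbitrary, and only a variance bound is assumed. Under pointwise coverage, the cost of showing that a model is outside the top $k$ is an explicit min--max of its gaps. A single procedure, which counts replicated wins minus failed replications, attains this cost for all $k$ and all mean vectors. Under uniform coverage, we give a second explicit formula for an arbitrary family of rank statements, and a procedure attaining it. Both lower bounds hold against methods that know the mean vector up to relabeling. These results answer the rank-$k$ question of \citet{KR25}, sharpen their local minimax rate to an instance-wise one, and give optimal model confidence sets with any number of ties.
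\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bm X_1,\dots,\bm X_{2n}$ be independent copies of $\bm X=(X_1,\dots,X_d)\sim P$, with mean $\bm\mu$. One may think of $X_j$ as the loss of model $j$ on a random test point. For $r\in[d]$, let
\[
N_r=|\{j:\mu_j<\mu_r\}|,\qquad N_r'=|\{j:\mu_j>\mu_r\}|.
\]
Model $r$ occupies the ranks $N_r+1,\dots,d-N_r'$. A leaderboard with error bars on its ranks, a confidence set for the best model, and a confidence set for the top $k$ all amount to lower confidence bounds on these counts. Negating the data exchanges $N_r$ and $N_r'$, so we discuss only $N_r$.

We work over the class $\cP$ of all distributions whose marginal variances are at most a known constant, scaled to be $1$. No relation between $d$ and $n$ is imposed. The coordinates may be arbitrarily dependent, as they typically are when models share a test set.

\paragraph{Formal goal (coverage).}
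Fix $\alpha\in(0,1/4]$. Possibly randomized statistics $L_1,\dots,L_d$ are \emph{pointwise valid} if
\[
P(L_r\le N_r)\ge1-\alpha\qquad\text{for all }P\in\cP,\ r\in[d],
\]
and \emph{uniformly valid} if
\[
P(L_r\le N_r\text{ for all }r\in[d])\ge1-\alpha\qquad\text{for all }P\in\cP.
\]
The set $\{r:L_r<1\}$ then has pointwise, respectively uniform, coverage for the argmin.

\paragraph{Formal goal (power).}
We say that $N_r\ge k$ is \emph{certified} when $L_r\ge k$. For each mean vector, we ask for the smallest $n$ at which some valid method certifies this with probability $1-\alpha$, whatever the noise and however the models are labeled. The method may be designed for that mean vector. Only the labels are withheld, since a method that knew them would know which comparisons to make. We call a procedure \emph{instance-optimal} if it matches this benchmark up to a universal factor without knowing the means.

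\paragraph{Related work.}
The closest work is \citet{KR25}, on the case $k=1$. They choose one competitor on half of the data and test it on the other half. They show that this is minimax rate optimal over classes indexed by the gap to the best model and the size of a confusion set. They also obtain uniform coverage, by a two-step method, when $o(\sqrt n)$ models tie for the best, with no local optimality result. They leave open both rank-$k$ inference and the question of whether selecting many competitors improves power. Other methods for the best model include those of \citet{Gupta65}, \citet{HLN11} and \citet{ZLL24}.

Rank intervals are usually derived from simultaneous comparisons of means \citep{KWW20,MRSW24} or from the partitioning principle \citep{AZSG21}. \citet{CX25} give finite-sample constructions in a broad class of models, and \citet{LSS26} treat pairwise preference data. We know of no matching upper and lower bounds for rank inference that hold at each mean vector.

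A lower bound on $N_r$ is a lower bound on a number of false null hypotheses. That problem is studied by \citet{MR06}, \citet{BH08} and \citet{GS11}, and its minimax theory for independent Gaussian noise by \citet{CV19}. Splitting a sample to screen and then replicate hypotheses is the idea behind cross-screening \citep{ZSR18}. Our benchmark over relabelings comes from pure exploration in bandits \citep{SJR17,KSJ20}, where coordinates are sampled adaptively.

\paragraph{Our contributions.}
\begin{itemize}
\item[(i)] \emph{Pointwise coverage.} We find the sample complexity of certifying $N_r\ge k$ at every mean vector, including its dependence on $\alpha$. One procedure attains it for all $k$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item[(ii)] \emph{Uniform coverage.} We do the same for any family of rank statements (Theorems~\ref{thm:uniupper} and~\ref{thm:unilower}). Model confidence sets, top-$k$ sets and simultaneous rank intervals are special cases.
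\item[(iii)] \emph{Weak assumptions.} All guarantees hold in finite samples for every $d$. A scale-free version of the pointwise procedure adapts to the variance of each pairwise difference (Theorem~\ref{thm:scale}).
\end{itemize}
For instance, when the means are evenly spread over a fixed interval, the optimal pointwise rank resolution is of order $d/\sqrt n$, with no logarithmic factor. The optimal simultaneous resolution is of order $d\sqrt{\log(d)/n}$.

\paragraph{Organization.}
Section~\ref{sec:proc} defines the pointwise procedure and Section~\ref{sec:power} shows that it is optimal. Section~\ref{sec:scale} gives the scale-free version. Section~\ref{sec:uni} treats uniform coverage, and Section~\ref{sec:ex} works out examples. Proofs are in Appendix~\ref{app}.

\paragraph{Notation.}
We write $a=\log(1/\alpha)$, $\log_+x=\max(\log x,0)$ and
\[
I(x)=\log(1+x^2).
\]
For $|x|\le1$ we have $x^2/2\le I(x)\le x^2$. By concavity of the logarithm,
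\begin{equation}\label{eq:I}
I(\lambda x)\ge\lambda^2I(x)\qquad(0\le\lambda\le1).
\end{equation}
The letters $c$ and $C$ denote positive universal constants.

\section{Dimension-agnostic rank bound}\label{sec:proc}

\subsection{The procedure}

We first need an estimator that concentrates at all confidence levels at once. We use the interval intersection device of \citet{DLLO16}. Suppose that, for each $b\le n$, a statistic $T_b$ of $b$ observations estimates a number $\vartheta$. For $V\in[n]$, evaluate $T_{\lfloor n/V\rfloor}$ on $V$ disjoint blocks and let $M_V$ be a median of the results. Put
\[
J_V=\bigl[M_V-8\sqrt{V/n},\ M_V+8\sqrt{V/n}\bigr].
\]
Take the smallest $V$ for which $J_V\cap\dots\cap J_n$ is nonempty, and let $\widehat\vartheta$ be the midpoint of this intersection.

\begin{lemma}\label{lem:est}
If $\E(T_b-\vartheta)^2\le1/b$ for all $b\le n$, then for all $t\ge0$,
\[
P(|\widehat\vartheta-\vartheta|>t)\le\pi(t):=6\exp\{-nI(t)/256\}.
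\]
\end{lemma}

Apply this to each coordinate, with $T_b$ the sample mean. Call the result $\widetilde{\bm\mu}$ on the first half of the data and $\widehat{\bm\mu}$ on the second half. Fix $r$, and for $j\ne r$ define the gap $\theta_j=\mu_r-\mu_j$. Each of $\widetilde\theta_j=\widetilde\mu_r-\widetilde\mu_j$ and $\widehat\theta_j=\widehat\mu_r-\widehat\mu_j$ differs from $\theta_j$ by more than $t$ with probability at most
\begin{equation}\label{eq:tail}
12\exp\{-nI(t)/1024\}.
\end{equation}
Define thresholds $0<t_1<t_2<\cdots$ by $nI(t_h)=1024\log(24\cdot2^h/\alpha)$. For each $h$, carry out two steps.
\begin{enumerate}
\item \textbf{Selection.} Form the shortlist $S_h=\{j\ne r:\widetilde\theta_j>2t_h\}$.
\item \textbf{Replication.} Subtract the failed replications from the successful ones:
\[
D_h=|\{j\in S_h:\widehat\theta_j>t_h\}|-|\{j\in S_h:\widehat\theta_j\le t_h\}|.
\]
\end{enumerate}
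The \emph{replication bound} is $\widehat L_r=\max_{h\ge1}D_h$. It is nonnegative, because $S_h$ is empty for large $h$.

The bound says how many models beat $r$ without saying which ones do. This is why no threshold involves $d$. The margin between $2t_h$ and $t_h$ keeps models whose gaps lie near the selection threshold from producing many failures.

\subsection{Finite-sample validity}

\begin{theorem}\label{thm:valid}
The replication bounds are pointwise valid for all $n$ and $d$.
\end{theorem}

An overcount requires a majority of the wrongly selected models to replicate. Markov's inequality controls this event under any dependence, as in the rule of \citet{Ruger78} for combining tests.

\section{Power analysis}\label{sec:power}

Let $\bth=(\theta_j)_{j\ne r}$, and let $\cP_r(\bth)$ consist of those $P\in\cP$ whose gap vector at $r$ is a rearrangement of $\bth$. Write $\Delta_1\ge\dots\ge\Delta_N>0$ for the positive entries of $\bth$, so that $N=N_r$. Write $\delta_1\le\dots\le\delta_{d-1}$ for the absolute values of all its entries. For $1\le k\le N$, define
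\begin{equation}\label{eq:H}
H_k(\bth)=\min_{k\le\ell\le N}\ \max_{1\le j\le d-1}\
\frac{a+\log_+\{j/(\ell-k+1)\}}{I(\delta_j\vee\Delta_\ell)}.
\end{equation}
We show that $H_k(\bth)$ is the sample complexity of certifying $N_r\ge k$.

\paragraph{Remarks on the complexity.}
\begin{itemize}
\item One may aim at the $\ell$ strongest competitors while needing only $k$ of them. This tolerates about $\ell-k+1$ mistakes, and multiplicity is charged relative to that number. A larger $\ell$ lowers the charge but brings in a smaller gap $\Delta_\ell$.
\item Let $k=1$ and $\varepsilon=\Delta_1$. The confusion set of \citet{KR25} consists of the $\tau$ other models whose means exceed the minimum by an amount in $[\varepsilon/2,b]$, where $b=C_n\sqrt{\log(d)/n}$ and $C_n\to\infty$. Take $\ell=|\{j:\theta_j>\varepsilon/2\}|$. If $j>\ell+\tau$ then $\delta_j+\varepsilon>b$. Hence
\[
H_1(\bth)\le\frac{a+\log(1+\tau)}{I(\varepsilon/2)}\ \vee\ \frac{a+\log d}{I(b/3)}.
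\]
For fixed $\alpha$ and bounded $\varepsilon$ and $b$, the second term is $o(n)$ and the first gives their rate $\sqrt{(1\vee\log\tau)/n}$. This bound can exceed $H_1(\bth)$ by a factor of order $\log d$; see Section~\ref{sec:ex}.
\item Under heavy tails, large gaps help only logarithmically. If one model leads $d-1$ tied models by $\varepsilon$, then $H_1(\bth)\ge\log(d-1)/I(\varepsilon)$. With only finite variances, the rate $\sqrt{\log(d)/n}$ is therefore unattainable when $\log(d)/n\to\infty$.
\end{itemize}

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
For every $\bth$ and $1\le k\le N$, if $n\ge CH_k(\bth)$, then
\[
\inf_{P\in\cP_r(\bth)}P(\widehat L_r\ge k)\ge1-\alpha.
\]
\end{theorem}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
For every $\bth$ and $1\le k\le N$, if $n\le cH_k(\bth)$, then every pointwise valid $L_r$ satisfies
\[
\inf_{P\in\cP_r(\bth)}P(L_r\ge k)<1-\alpha.
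\]
\end{theorem}

The proof must conceal the removal of $N-k+1$ better models, whose gaps may lie on many scales. It uses two mechanisms. A group of better models can be imitated by chance within a large pool of worse ones. Alternatively, a group of ties can be hidden within a large pool of better ones. A combinatorial argument shows that the two together suffice whenever $n\le cH_k(\bth)$.

Since $\widehat L_r$ depends on neither $k$ nor $\bth$, it is instance-optimal. In particular we obtain confidence sets for $\Theta_k=\{r:\mu_r=\mu_{(k)}\}$, the indices of the $k$-th smallest mean. Compute $\widehat L_r$ at level $\alpha/2$, and let $\widehat L_r'$ be the same bound for the negated data.

\begin{corollary}\label{cor:rankk}
The set $\widehat\Theta_k=\{r:\widehat L_r<k,\ \widehat L_r'\le d-k\}$ contains each $r\in\Theta_k$ with probability at least $1-\alpha$, for every $P\in\cP$. Suppose another set with this coverage, based on $2n_0$ observations, excludes an index $r\notin\Theta_k$ with probability at least $1-\alpha$ throughout $\cP_r(\bth)$. Then so does $\widehat\Theta_k$ whenever $n\ge Cn_0$.
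\end{corollary}

\section{Scale-free rank bound}\label{sec:scale}

For similar models, the difference $Y_j=X_r-X_j$ may vary far less than either loss. The procedure can exploit this without knowing any variance. For $B\ge1$, let $\mathcal Q_r(B)$ be the class of distributions with
\[
0<\Var(Y_j)\le B^2(\E|Y_j|)^2<\infty\qquad\text{for all }j\ne r.
\]
By the Cauchy--Schwarz inequality, the middle inequality holds if the standardized third absolute moment of $Y_j$ is at most $B/2$.

On each half of the data, apply the estimator of Lemma~\ref{lem:est} with
\[
T_b=\frac1{2B}\,\frac{\sum_{i\le b}Y_{ij}}{\sum_{i\le b}|Y_{ij}|}\qquad(0/0=0),
\]
and use the results as $\widetilde\theta_j$ and $\widehat\theta_j$. Let $\bm z$ be the vector of standardized gaps $\theta_j/\sqrt{\Var(Y_j)}$, clipped to $[-1,1]$.

\begin{theorem}\label{thm:scale}
For every $P\in\mathcal Q_r(B)$, the resulting bound satisfies $P(\widehat L_r\le N_r)\ge1-\alpha$. If $1\le k\le N_r$ and $n\ge CB^2H_k(\bm z)$, then also $P(\widehat L_r\ge k)\ge1-\alpha$.
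\end{theorem}

\section{Uniform coverage and model confidence sets}\label{sec:uni}

Let $m_1\le\dots\le m_d$ be the sorted means, and let $\cP(\bm m)$ consist of those $P\in\cP$ whose mean is a rearrangement of $\bm m$. A \emph{claim} is a pair $(k,s)$ with $1\le k<s\le d$. It is true if $m_k<m_s$, and it is certified if $L_r\ge k$ for every $r$ with $\mu_r\ge m_s$. For a nonempty family $\cC$ of true claims, put
\begin{equation}\label{eq:w}
w_j=\min_{(k,s)\in\cC}\bigl(|\mu_j-m_k|\vee|\mu_j-m_s|\bigr),
\qquad
H^{\uni}_{\cC}(\bm m)=\max_{j\in[d]}\frac{a+\log j}{I(w_{(j)})},
\end{equation}
where $w_{(1)}\le\dots\le w_{(d)}$. Thus $w_j$ is the accuracy to which $\mu_j$ must be known so that it disturbs none of the claims. Unlike in \eqref{eq:H}, there is no allowance for mistakes.

\paragraph{Construction.}
The user supplies nested families $\cC_1\supseteq\dots\supseteq\cC_M$ of claims, ordered from most to least ambitious. They need not be true.
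\begin{enumerate}
\item \textbf{Allocation.} Compute $\widetilde w_j^{(i)}$ from \eqref{eq:w}, using $\cC_i$ and the first-half estimate $\widetilde{\bm\mu}$. Take the first $i$ with $\sum_j\pi(\widetilde w_j^{(i)}/10)\le\alpha$, and set $\rho_j=\widetilde w_j^{(i)}/10$. If there is no such $i$, set $\rho_j=\infty$.
\item \textbf{Inference.} Report $\widehat L_r^{\uni}=|\{j:\widehat\mu_j+\rho_j<\widehat\mu_r-\rho_r\}|$.
\end{enumerate}
Learning Bonferroni weights on a separate subsample goes back at least to \citet{RDL06}. Radii that grow with the gap are used by \citet{ZF24} for inference on the winner.

\begin{theorem}\label{thm:uniupper}
The bounds $\widehat L_r^{\uni}$ are uniformly valid. If all claims in $\cC_i$ are true and $n\ge CH^{\uni}_{\cC_i}(\bm m)$, then, for every $P\in\cP(\bm m)$, they are all certified together with probability at least $1-\alpha$.
\end{theorem}

\paragraph{Optimality.}
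No method does better, even if it has to certify only one claim at a time.

\begin{theorem}\label{thm:unilower}
Let $\cC$ be a nonempty family of true claims, and let $n\le cH^{\uni}_{\cC}(\bm m)$. For any uniformly valid $L_1,\dots,L_d$, there exist $P\in\cP(\bm m)$, $(k,s)\in\cC$ and $r$ with $\mu_r=m_s$ such that
\[
P(L_r\ge k)<1-\alpha.
\]
If $m_d-m_1\le2$, this remains true when $\cP$ is replaced throughout by the Gaussian model $\{N(\bm\mu,\bm I_d/2):\bm\mu\in\mathbb R^d\}$.
\end{theorem}

So for bounded gaps, heavy tails and dependence cost only a constant factor under uniform coverage, at every mean vector.

\paragraph{Top-$k$ sets.}
Fix $k<d$, take $\cC_i=\{(k,s):s\ge k+i\}$, and let $\widehat\Theta_{\le k}=\{r:\widehat L_r^{\uni}<k\}$. For $k=1$ this is a model confidence set in the sense of \citet{HLN11}. Let $\gamma_1\le\dots\le\gamma_d$ be the distances $|m_j-m_k|$ in increasing order.

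\begin{corollary}\label{cor:mcs}
For every $P\in\cP$, the set $\widehat\Theta_{\le k}$ contains $\{r:\mu_r\le m_k\}$ with probability at least $1-\alpha$. For $m_s>m_k$, put
\[
H=\max_{j\in[d]}\frac{a+\log j}{I\bigl(\gamma_j\vee(m_s-m_k)\bigr)}.
\]
If $n\ge CH$, then $\widehat\Theta_{\le k}$ excludes all $r$ with $\mu_r\ge m_s$ with probability at least $1-\alpha$. If $n\le cH$, no set with the same coverage does so throughout $\cP(\bm m)$.
\end{corollary}

\paragraph{Why the families are an input.}
Let the means form $d/2$ widely separated pairs, each with gap $\varepsilon\le1$, and fix $\alpha$. The claim separating any one pair has complexity of order $\varepsilon^{-2}$. The family of all these claims has complexity of order $\varepsilon^{-2}\log d$. By Theorem~\ref{thm:unilower}, no single uniformly valid procedure is optimal for every individual claim. This contrasts with pointwise coverage, where one procedure is.

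\section{Examples}\label{sec:ex}

Fix $\alpha$. The entries of Table~\ref{tab} follow by substitution in \eqref{eq:H} and \eqref{eq:w}.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Means & Claims & Pointwise & Uniform\\
\midrule
one at $0$, the rest at $\varepsilon$ & $(1,d)$ & $\varepsilon^{-2}\log d$ & $\varepsilon^{-2}\log d$\\[2pt]
half at $0$, half at $\varepsilon$ & $(k,d)$, $k\le d/2$ & $\varepsilon^{-2}\log\frac{d}{d/2-k+1}$ & $\varepsilon^{-2}\log d$\\[4pt]
$m_j=j/d$ & $(k,k+v)$, one $k$ & $(d/v)^2$ & $(d/v)^2\log(2v)$\\[2pt]
$m_j=j/d$ & $(k,k+v)$, every $k$ & $(d/v)^2$ & $(d/v)^2\log d$\\
\bottomrule
\end{tabular}
\caption{Order of the sample size needed to certify $N_r\ge k$ for a model in position $s$, separately for each listed claim $(k,s)$. Here $\varepsilon\le1$.}
\label{tab}
\end{table}

For $k=1$, the first two rows have the same gap and confusion sets of comparable size. Their pointwise complexities nevertheless differ by a factor of order $\log d$. In the last two rows, the pointwise value is attained at $\ell=k+\lfloor v/2\rfloor$, using $\delta_j\ge j/(2d)$. Solving the last row for $v$ gives the resolutions quoted in Section~\ref{sec:intro}, in the range where they lie between $1$ and $d$.

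\section{Conclusion}

We have determined the cost of rank inference at every mean vector, under both pointwise and uniform coverage. Three limitations remain. First, our constants are large and we have not tried to optimize them, so practical use would need a tighter calibration. Second, the pointwise lower bound uses dependent, heavy-tailed noise. For independent Gaussian coordinates, averaging across models can help \citep[compare][]{CV19}, and we do not claim that \eqref{eq:H} is sharp there. Third, our benchmark takes the worst case over the dependence. A theory of rank inference in which the covariance is also part of the instance would be a natural next step.

\appendix

\section{Proofs and technical lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:est}}

Let $b=\lfloor n/V\rfloor\ge n/(2V)$. If $|M_V-\vartheta|>t$, then at least $V/2$ of the independent block statistics deviate by more than $t$. By Markov's inequality and a union bound over subsets of blocks,
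\begin{equation}\label{eq:mom}
P(|M_V-\vartheta|>t)\le2^V(bt^2)^{-V/2}.
\end{equation}
Hence $P(\vartheta\notin J_V)\le8^{-V/2}\le e^{-V}$. With probability at least $1-2e^{-V}$, all of $J_V,\dots,J_n$ contain $\vartheta$. In that case $\widehat\vartheta\in J_V$, so $|\widehat\vartheta-\vartheta|\le16\sqrt{V/n}$.

For $t\le16$, take $V=\lfloor nt^2/256\rfloor$. If $V=0$, then $\pi(t)>1$. Otherwise the deviation probability is at most $2e^{1-nt^2/256}\le\pi(t)$.

For $t>16$, use $\widehat\vartheta\in J_n$. A deviation larger than $t$ forces $|M_n-\vartheta|>t/2$. By \eqref{eq:mom}, this has probability at most $(4/t)^n\le t^{-n/2}\le\pi(t)$. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}

Condition on the first half of the data and let $S_h^0=\{j\in S_h:\theta_j\le0\}$. Indices outside $S_h^0$ contribute at most $N_r$ to $D_h$. Thus $D_h>N_r$ requires that $S_h^0$ be nonempty and that more than half of its members have $\widehat\theta_j>t_h$. By \eqref{eq:tail}, each member does so with probability at most $\alpha2^{-h-1}$. Markov's inequality gives $P(D_h>N_r)\le\alpha2^{-h}$. Sum over $h$. \qed

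\subsection{Proof of Theorem~\ref{thm:upper}}

Take $C=2^{20}$. Let $\ell$ attain the minimum in \eqref{eq:H}, and write $\Delta=\Delta_\ell$ and $v=\ell-k+1$. Then
\begin{equation}\label{eq:hyp}
nI(\delta_j\vee\Delta)\ge2^{20}\{a+\log_+(j/v)\}\qquad\text{for all }j.
\end{equation}
Since $\delta_1\le\Delta$, we get $nI(\Delta/4)\ge2^{16}a$ from \eqref{eq:I}. Also $nI(t_1)\le2^{12}a$. So there is a largest $h$ with $t:=t_h\le\Delta/4$, and
\[
I(t)\ge I(t_{h+1})/2\ge I(\Delta)/32.
\]

Set $\epsilon_j=t/2$ if $|\theta_j|<\Delta$, and $\epsilon_j=|\theta_j|/4$ otherwise. In both cases $I(\epsilon_j)\ge I(|\theta_j|\vee\Delta)/128$. Call $j$ \emph{good} if $\widetilde\theta_j$ and $\widehat\theta_j$ are both within $\epsilon_j$ of $\theta_j$. A good index contributes to $D_h$ as follows.
\begin{itemize}
\item If $\theta_j\ge\Delta$, both estimates are at least $3\Delta/4>2t$, and it contributes $1$.
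\item If $\theta_j\le-\Delta$, it is not selected, and it contributes $0$.
\item If $|\theta_j|<\Delta$ and it is selected, then $\widehat\theta_j\ge\widetilde\theta_j-t>t$. So it contributes $0$ or $1$.
\end{itemize}
Therefore $D_h\ge\ell-2F$, where $F$ counts the indices that are not good. By \eqref{eq:tail} and \eqref{eq:hyp},
\[
\E F\le24\sum_j\exp\{-2^{-17}nI(\delta_j\vee\Delta)\}
\le24\alpha^8\sum_{j\ge1}\min(1,v/j)^8\le48\alpha^8v.
\]
Hence $P(\widehat L_r<k)\le P(F\ge v/2)\le96\alpha^8\le\alpha$. \qed

\subsection{Two lemmas for the lower bounds}

Let $Z$ have density proportional to $(1+2z^2)^{-2}$. This is a Student $t_3$ law with variance $1/2$. Let $Q_x$ be the law of $2n$ independent copies of $x+Z$.

\begin{lemma}\label{lem:chi}
We have $1+\chi^2(Q_x\|Q_y)\le\exp\{12nI(x-y)\}$. The same holds for $Z\sim N(0,1/2)$ if $|x-y|\le2$.
\end{lemma}

\begin{proof}
Put $U=\sqrt2Z$ and $u=\sqrt2(x-y)$. For one observation, $1+\chi^2$ equals
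\[
\E\Bigl(1+\frac{2Uu+u^2}{1+U^2}\Bigr)^2\le1+3u^2+u^4\le\{1+(x-y)^2\}^6.
\]
Here the terms odd in $U$ vanish, and $4U^2\le(1+U^2)^2$. In the Gaussian case the value is $e^{2(x-y)^2}$, and $z\le3\log(1+z)$ on $[0,4]$. Now take $2n$-th powers.
\end{proof}

The next lemma is the usual second-moment bound for a mixture.

\begin{lemma}\label{lem:hide}
Suppose $1+\chi^2(F_b'\|F_b)\le R$ for $b\in[q]$. In the product $F_1\otimes\dots\otimes F_q$, replace one uniformly chosen factor $F_b$ by $F_b'$. The resulting mixture is within $\frac12\sqrt{R/q}$ of the product in total variation.
\end{lemma}

\begin{proof}
The likelihood ratio is $q^{-1}\sum_b dF_b'/dF_b$. Under the product it has mean $1$ and variance at most $R/q$.
\end{proof}

We also use that total variation is subadditive over independent factors.

\subsection{Proof of Theorem~\ref{thm:lower}}

Set $X_r=0$, and number the other coordinates so that $\theta_1\ge\dots\ge\theta_{d-1}$. A \emph{block model} partitions these coordinates into blocks. All coordinates in a block share one gap and one copy of the noise $Z$, and different blocks are independent. Every block model belongs to $\cP$.

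\paragraph{Step 1: rounding.}
Define $\eta>0$ by $nI(\eta)=a/8$. Let $g_j$ be $\theta_j$ rounded toward zero to a multiple of $\eta$. We claim that it suffices to construct two mixtures of block models, $\mathbb M_0$ and $\mathbb M_1$, such that
\begin{itemize}
\item every component of $\mathbb M_0$ has fewer than $k$ positive gaps;
\item the gap vector of every component of $\mathbb M_1$ is a rearrangement of $\bm g$;
\item the two laws of the sample are at total variation distance less than $1/4$.
\end{itemize}
Indeed, validity gives $\mathbb M_0(L_r<k)\ge3/4$. So some component $P'$ of $\mathbb M_1$ has $P'(L_r<k)>1/2$. Let $\bm\mu'$ be its mean. There is a vector $\bm\mu$, whose gaps rearrange $\bth$, with $\|\bm\mu-\bm\mu'\|_\infty\le\eta$.

Let $\epsilon=2\eta^2/(1+2\eta^2)$. Let $P$ draw from $P'$ with probability $1-\epsilon$, and otherwise return the point $\bm\mu'+(\bm\mu-\bm\mu')/\epsilon$. Then $P$ has mean $\bm\mu$ and marginal variances at most $1/2+\eta^2(1-\epsilon)/\epsilon=1$. So $P\in\cP_r(\bth)$. Since $(1-\epsilon)^{2n}\ge e^{-4nI(\eta)}=\sqrt\alpha$,
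\[
P(L_r<k)>\sqrt\alpha/2\ge\alpha,
\]
which proves the claim. If $\bm g$ has fewer than $k$ positive entries, we may take $\mathbb M_0=\mathbb M_1$. Assume from now on that it has at least $k$.

\paragraph{Step 2: levels.}
For $h\ge1$, put $\eta_h=2^h\eta$ and $u_h=nI(\eta_h)$, and define
\[
A_h=\{j:\eta_h/2\le g_j<\eta_h\},\qquad
B_h=\{j:-\eta_h<g_j\le0\},\qquad
T_h=\{j\in A_h:j\ge k\}.
\]
The sets $A_h$ partition the positive rounded gaps, and the sets $B_h$ increase with $h$. On each of $A_h$ and $B_h$, the vector $\bm g$ takes at most $2^h$ values. Set
\[
q_h=\bigl\lceil16^{h+1}e^{48u_h}\bigr\rceil,\qquad W_h=4^hq_h.
\]
Lemmas~\ref{lem:chi} and~\ref{lem:hide}, together with \eqref{eq:I}, give the following.
\begin{quote}
$(\ast)$ Shifting one uniformly chosen block, out of at least $q_h$ blocks, by at most $2\eta_h$ changes the law of the sample by at most $4^{-h}/8$ in total variation.
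\end{quote}
We have $u_h\ge a/8>1/6$ and $e^{u_h}\ge n4^h\eta^2\ge4^h/6$. Thus any fixed constant and any fixed power of $2^h$ is at most a fixed power of $e^{u_h}$. We can therefore choose a universal $c\le1/16$ such that
\begin{equation}\label{eq:c}
(h+1)W_h\le\exp\{u_h/(8c)\}\qquad\text{for all }h\ge1.
\end{equation}

\paragraph{Step 3: better models imitated by worse ones.}
Call level $h$ \emph{absorbable} if $|B_{h'}|\ge W_{h'}|T_h|$ for some $h'\ge h$. For such a level, the largest subset of $B_{h'}$ on which $\bm g$ is constant has at least $2^{h'}q_{h'}|T_h|$ elements. Reserve $q_{h'}|T_h|$ of them. This is at most a fraction $2^{-h}$ of the indices having that value of $\bm g$. Hence the reservations for different levels can be made disjoint.

Split $T_h$ into at most $2^h$ groups on which $\bm g$ is constant. For each group $G$, form $q_{h'}+1$ blocks of size $|G|$: the group itself and $q_{h'}$ blocks of reserved indices.
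\begin{itemize}
\item Under $\mathbb M_0$, all these blocks have the nonpositive gap of the reserved indices.
\item Under $\mathbb M_1$, one uniformly chosen block has the gap of $G$ instead.
\end{itemize}
The choices are independent across groups. Under $\mathbb M_1$ the entries of $\bm g$ are only rearranged, whereas under $\mathbb M_0$ the $|T_h|$ positive gaps have disappeared. By $(\ast)$, doing this for any collection of absorbable levels costs at most $\sum_h2^h4^{-h}/8=1/8$ in total variation.

Coordinates not involved keep their gaps $g_j$ and form singleton blocks. If every level is absorbable, treating all levels leaves $k-1$ positive gaps under $\mathbb M_0$, and we are done.

\paragraph{Step 4: finding a large pool of better models.}
Otherwise, let $h_*$ be the first level that is not absorbable. Then $T_{h_*}\ne\emptyset$, so $A_h=T_h$ for $h<h_*$. Put
\[
\ell=\sum_{h\ge h_*}|A_h|,\qquad v=\ell-k+1.
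\]
Then $\ell\in T_{h_*}$ and $v\ge|T_{h_*}|$. Since $n\le cH_k(\bth)$, there is a $j$ such that $x=\delta_j\vee\Delta_\ell$ satisfies
\[
nI(x)\le c\{a+\log_+(j/v)\}.
\]
Choose $h'\ge h_*$ with $\eta_{h'}/2\le x<\eta_{h'}$. We have $nI(x)\ge a/8\ge2ca$ and $nI(x)\ge u_{h'}/4$. Therefore $\log_+(j/v)\ge u_{h'}/(8c)$, and \eqref{eq:c} gives $j\ge(h'+1)W_{h'}v$.

At least $j$ indices have absolute gap at most $x$, and all of them lie in $B_{h'}\cup A_1\cup\dots\cup A_{h'}$. So one of these $h'+1$ sets has at least $W_{h'}v$ elements.

It is not $B_{h'}$, because $h_*$ is not absorbable. Suppose it were $A_h$ with $h<h_*$. That level is absorbable and $A_h=T_h$, so $|B_{h''}|\ge W_{h''}W_{h'}v$ for some $h''$. Then $|B_{h'\vee h''}|\ge W_{h'\vee h''}|T_{h_*}|$, which would again make $h_*$ absorbable. Hence, as $W_h$ increases with $h$,
\[
|A_h|\ge W_hv\qquad\text{for some }h\ge h_*.
\]

\paragraph{Step 5: ties hidden among better models.}
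This set $A_h$ contains $q_hv$ indices with a common rounded gap. Split them into $q_h$ blocks of size $v$. Under $\mathbb M_1$, leave their gaps unchanged. Under $\mathbb M_0$, give one uniformly chosen block the gap $0$. By $(\ast)$, this costs at most $1/32$.

Also apply Step~3 to the levels below $h_*$, which involves a disjoint set of coordinates. Under $\mathbb M_0$ there remain $\ell-v=k-1$ positive gaps. The total variation distance is at most $1/8+1/32<1/4$, as Step~1 requires. \qed

\subsection{Proof of Corollary~\ref{cor:rankk}}

We have $r\in\Theta_k$ exactly when $N_r<k$ and $N_r'\le d-k$. So coverage follows from Theorem~\ref{thm:valid}.

For the second assertion, suppose by symmetry that $N_r\ge k$. Let $\Theta^\circ$ be the competing set, and suppose $n_0\le cH_k(\bth)$. Run the construction of the previous proof with $n_0$ in place of $n$.

If $\bm g$ has at least $k$ positive entries, each component of $\mathbb M_0$ has exactly $k-1$ positive gaps. Otherwise its gap vector is $\bm g$, which has fewer than $k$ positive entries and at least $k$ nonnegative ones. In both cases $r\in\Theta_k$ under every component of $\mathbb M_0$. Step~1 therefore applies with the event $\{r\in\Theta^\circ\}$ in place of $\{L_r<k\}$, and it contradicts the assumed power.

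So $n_0>cH_k(\bth)$. Halving $\alpha$ multiplies $H_k$ by at most $3/2$, and Theorem~\ref{thm:upper} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:scale}}

Fix $j$ and let $\vartheta_j=\E Y_j/(2B\,\E|Y_j|)$. Write $\overline Y$ and $\overline{|Y|}$ for averages over a block of size $b$. Then
\[
2B(T_b-\vartheta_j)\,\E|Y_j|=(\overline Y-\E Y_j)-2BT_b\,(\overline{|Y|}-\E|Y_j|).
\]
Since $|2BT_b|\le1$ and $\Var|Y_j|\le\Var Y_j$, we get $\E(T_b-\vartheta_j)^2\le1/b$. By Lemma~\ref{lem:est}, the estimates satisfy \eqref{eq:tail} with $\vartheta_j$ in place of $\theta_j$.

The proofs of Theorems~\ref{thm:valid} and~\ref{thm:upper} use only this tail bound and the independence of the two halves. As $\vartheta_j$ has the sign of $\theta_j$, they give validity, and they give power when $n\ge2^{20}H_k(\bm\vartheta)$. Finally, $\E|Y_j|\le(\theta_j^2+\Var Y_j)^{1/2}$ implies $|\vartheta_j|\ge|z_j|/(\sqrt8B)$. So $H_k(\bm\vartheta)\le8B^2H_k(\bm z)$ by \eqref{eq:I}. \qed

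\subsection{Proof of Theorem~\ref{thm:uniupper}}

Given the first half of the data, Lemma~\ref{lem:est} and a union bound show that all the intervals $\widehat\mu_j\pm\rho_j$ cover their means with probability at least $1-\alpha$. This proves uniform validity.

Now take $C=2^{20}$, and let $w_j$ correspond to $\cC_i$. By \eqref{eq:I},
\begin{equation}\label{eq:kraft}
\sum_j\pi(w_j/20)\le6\sum_j(\alpha/j)^8\le\alpha/2.
\end{equation}
So with probability at least $1-\alpha$, both $\widetilde\mu_j$ and $\widehat\mu_j$ are within $w_j/20$ of $\mu_j$ for every $j$. We work on this event.

Fix $(k,s)\in\cC_i$ and let $x=m_s-m_k$. For every $j$,
\begin{equation}\label{eq:wle}
w_j\le|\mu_j-m_k|+x,\qquad w_j\le|\mu_j-m_s|+x.
\end{equation}
Hence $\mu_j\le m_k$ implies $\widetilde\mu_j\le m_k+x/20$, and $\mu_j\ge m_k$ implies $\widetilde\mu_j\ge m_k-x/20$. It follows that $|\widetilde\mu_{(k)}-m_k|\le x/20$, and likewise for $s$.

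The quantity $|\mu_j-m_k|\vee|\mu_j-m_s|$ is at least $w_j$ and at least $x/2$. Its plug-in estimate therefore has relative error at most $3/20$. Minimizing over claims gives $w_j/2\le\widetilde w_j^{(i)}\le2w_j$. By \eqref{eq:kraft}, the allocation step stops at or before $i$. Since the families are nested, $\rho_j\le w_j/5$.

Thus the $j$-th interval lies within $\mu_j\pm w_j/4$. By \eqref{eq:wle}, its upper end is at most $m_k+x/4$ when $\mu_j\le m_k$, and its lower end is at least $m_s-x/4$ when $\mu_j\ge m_s$. So $(k,s)$ is certified. \qed

\subsection{Proof of Theorem~\ref{thm:unilower}}

Let $P_{\bm\nu}$ have mean $\bm\nu$ and independent noise coordinates distributed as $Z$. For the last assertion of the theorem, take $Z$ Gaussian. Lemma~\ref{lem:chi} then still applies, because every shift below is a difference of two entries of $\bm m$.

Suppose the conclusion fails. By applying the procedure after a uniformly random relabeling, we may assume that it is equivariant under permutations. It remains valid, and
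\begin{equation}\label{eq:pow}
P_{\bm m}(L_s\ge k)\ge1-\alpha\qquad\text{for all }(k,s)\in\cC.
\end{equation}
Let $j$ attain the maximum in \eqref{eq:w}. Put
\[
w=w_{(j)},\qquad R=\exp\{12nI(5w)\},\qquad q=\lceil9R\rceil.
\]
Consider the positions $s$ belonging to some claim $(k(s),s)\in\cC$ with $m_s-m_{k(s)}\le2w$. At least $j$ entries of $\bm m$ lie within $w$ of one of these values $m_s$. Let $\mathcal S$ be a maximal set of such positions whose means are pairwise more than $2w$ apart. Then at least $j$ entries lie within $3w$ of $\{m_s:s\in\mathcal S\}$.

We show that $R\ge\alpha^{-1/2}$ and $j<2q^8$. These imply $R\ge2$, $q\le R^5$ and $j<R^{41}$. Hence
\[
a+\log j\le43\log R\le12900\,nI(w),
\]
which contradicts $n\le cH_{\cC}^{\uni}(\bm m)$ for $c<1/12900$.

\paragraph{The bound on $R$.}
Take $s\in\mathcal S$ and lower its mean to $m_{k(s)}$. Then $N_s<k(s)$, so $\{L_s\ge k(s)\}$ has probability at most $\alpha$. By \eqref{eq:pow}, Lemma~\ref{lem:chi} and the Cauchy--Schwarz inequality, $(1-\alpha)^2\le R\alpha$. As $\alpha\le1/4$, this gives $R\ge\alpha^{-1/2}$.

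\paragraph{The bound on $j$.}
Suppose $j\ge2q^8$. For shifts of size at most $5w$, Lemmas~\ref{lem:chi} and~\ref{lem:hide} show that each of the following changes the law of the sample by at most $1/6$ in total variation:
\begin{itemize}
\item[(a)] shifting one uniformly chosen coordinate out of at least $q$;
\item[(b)] shifting one uniformly chosen coordinate, independently, in each of at most $q$ disjoint groups of size $q^3$.
\end{itemize}
We use (b) to plant many ties, and (a) to make one of them appear separated.

\smallskip
\noindent\emph{Case 1: $|\mathcal S|\ge q^4$.}
Form $q$ disjoint groups of size $q^3$ in $\mathcal S$, and draw $s_i$ uniformly from the $i$-th group. Obtain $\bm\nu^0$ from $\bm m$ by lowering every $s_i$ to $m_{k(s_i)}$. Obtain $\bm\nu^i$ by lowering all of them except $s_i$.

The intervals $[m_{k(s)},m_s]$, $s\in\mathcal S$, are disjoint. So $N_{s_i}<k(s_i)$ for every $i$ under $\bm\nu^0$. Uniform validity and (a) give
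\[
\frac1q\sum_{i=1}^qP_{\bm\nu^i}\bigl(L_{s_i}\ge k(s_i)\bigr)\le\frac14+\frac16.
\]
On the other hand, fix $i$ and $s_i$ and average over the other draws. By (b) and \eqref{eq:pow}, the $i$-th probability has mean at least $3/4-1/6$. This is a contradiction.

\smallskip
\noindent\emph{Case 2: $|\mathcal S|<q^4$.}
Some $s\in\mathcal S$ has at least $q^4$ other positions with means within $3w$ of $m_s$. Write $k=k(s)$. Form $q$ disjoint groups of size $q^3$ from these positions, and move one uniformly chosen member of each group to $m_k$. By (b) and \eqref{eq:pow}, some outcome $\bm\nu$ satisfies $P_{\bm\nu}(L_s\ge k)\ge3/4-1/6$.

Let $J$ consist of $s$ and the $q$ chosen positions. Obtain $\bm\nu^0$ from $\bm\nu$ by moving $s$ to $m_k$ as well. For $i\in J$, obtain $\bm\nu^i$ from $\bm\nu^0$ by raising $i$ to $m_s$. Then $\bm\nu^s=\bm\nu$, and equivariance gives $P_{\bm\nu^i}(L_i\ge k)\ge3/4-1/6$ for every $i\in J$. By (a),
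\[
P_{\bm\nu^0}\Bigl(\max_{i\in J}L_i\ge k\Bigr)\ge\frac34-\frac13>\alpha.
\]
But $N_i<k$ for every $i\in J$ under $\bm\nu^0$. This contradicts uniform validity. \qed

\subsection{Proof of Corollary~\ref{cor:mcs}}

Coverage follows from Theorem~\ref{thm:uniupper}, since $\mu_r\le m_k$ is equivalent to $N_r<k$. Let $x=m_s-m_k$. For the family $\cC_{s-k}$,
\[
\tfrac12\bigl(|\mu_j-m_k|\vee x\bigr)\le w_j\le2\bigl(|\mu_j-m_k|\vee x\bigr).
\]
By \eqref{eq:I}, its complexity is within a factor $4$ of $H$. The upper bound now follows from Theorem~\ref{thm:uniupper}. For the lower bound, any set $\Theta^\circ$ with the stated coverage yields uniformly valid bounds $L_r=k\,\mathbf 1\{r\notin\Theta^\circ\}$, to which Theorem~\ref{thm:unilower} applies. \qed

\end{document}
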